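\documentclass{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{mainresult}{Theorem}
\newtheorem{maincorollary}[mainresult]{Corollary}
\newtheorem*{HT}{Hanani--Tutte Theorem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\defn}[1]{\emph{#1}}

\begin{document}

\title[A coarse Hanani--Tutte Theorem]{A coarse Hanani--Tutte Theorem with applications to planar distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a coarse version of the Hanani--Tutte Theorem: a connected, locally finite graph is quasi-isometric to a planar graph if and only if, for some $K$, its finite subgraphs can be drawn in the plane so that edges at distance at least $K$ cross an even number of times. For a finite graph, the least such $K$ equals, up to an absolute constant factor, the least distortion of an embedding into a planar metric.

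As applications, we obtain a complete family of obstructions to being quasi-isometric to a planar graph, and a polynomial-time algorithm that approximates the planar distortion of a graph within a constant factor.
\end{abstract}

\maketitle

\section{Introduction}

In a \defn{drawing} of a finite graph, the vertices are distinct points of the plane and the edges are polygonal arcs in general position. A graph is planar if it has a drawing without crossings. By a classical result of Hanani \cite{Han} and Tutte \cite{Tut}, only the parity of the crossings matters:

\begin{HT}
A finite graph is planar if and only if it has a drawing in which every two disjoint edges cross an even number of times.
\end{HT}

These parities are governed by linear equations over $\F_2$. So the theorem provides a certificate for every non-planar graph, as well as a planarity test.

We seek the same for the large-scale geometry of a graph. Coarse graph theory \cite{GP} asks which classical theorems have counterparts that are stable under quasi-isometries.\footnote{A map $f\colon V(G)\to V(H)$ is a \defn{quasi-isometry} if, for some $M$, we have $M^{-1}d_G(u,v)-M\le d_H(f(u),f(v))\le Md_G(u,v)+M$ for all $u,v$, and every vertex of $H$ is within distance $M$ of the image.} For example, the coarse Halin Grid Theorem of Albrechtsen and Hamann \cite{AH} finds a large planar piece, the half-grid, as an asymptotic minor of every one-ended, locally finite Cayley graph. A central question of the area is when a graph as a whole is planar on the large scale.

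A minor-model is \defn{$K$-fat} if all its branch sets and branch paths, except incident ones, are at least $K$ apart. Georgakopoulos and Papasoglu proposed the following answer.

\begin{conj}[Coarse Kuratowski Conjecture \cite{GP}]\label{conj:Kur}
Every connected graph with no $K$-fat $K_5$ or $K_{3,3}$ minor is quasi-isometric to a planar graph, with constants depending only on $K$.
\end{conj}

We do not settle this conjecture. We answer the question behind it by different means, through a coarse version of the Hanani--Tutte Theorem. Let $K\ge1$ be an integer. A drawing of a finite subgraph of $G$ is \defn{$K$-even} if every two edges at distance at least $K$ in $G$ cross an even number of times. Nothing is required of the other pairs of edges.

\begin{mainresult}\label{main:HT}
A connected, locally finite graph $G$ is quasi-isometric to a planar graph if and only if there is some $K$ such that every finite subgraph of $G$ has a $K$-even drawing.
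\end{mainresult}

This follows from a version for finite graphs, in which the dependence on $K$ is linear.

\begin{mainresult}\label{main:finite}
There is an absolute constant $C$ with the following property. If a finite, connected graph $G$ has a $K$-even drawing, then there is a planar graph $H$ on $V(G)$ such that
\[
C^{-1}\lceil d_G(u,v)/K\rceil\le d_H(u,v)\le C\lceil d_G(u,v)/K\rceil\qquad\text{for all }u,v\in V(G).
\]
\end{mainresult}

It matters that the exempt pairs of edges are those that are close in $G$. For an arbitrary set of exempt pairs it is NP-hard to decide whether all other crossings can be avoided \cite{Kra}, and the parity criterion fails already for clustered planarity \cite{FKMP}.
\medskip

What are the obstructions? A \defn{$K$-fat van Kampen cycle} in $G$ is a finite set of unordered pairs of edges, the two edges of each pair being at least $K$ apart, such that for every edge $e$ the edges paired with $e$ form a subgraph with all degrees even. The parity of the total number of crossings of these pairs does not depend on the drawing, and the cycle is \defn{odd} if this number is odd. Every $K$-fat $K_5$ or $K_{3,3}$ minor gives rise to an odd $K$-fat van Kampen cycle.

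\begin{maincorollary}\label{main:obstruction}
A connected, locally finite graph is not quasi-isometric to a planar graph if and only if it contains an odd $K$-fat van Kampen cycle for every $K$.
\end{maincorollary}

To our knowledge, this is the first characterisation by obstructions of the graphs that are quasi-isometric to planar graphs.

Theorem~\ref{main:finite} also has an algorithmic application. The \defn{planar distortion} of a finite, connected graph $G$ is the infimum of all $\lambda\ge1$ for which there are a planar graph $H$ with positive edge lengths and a map $f\colon V(G)\to V(H)$ such that $d_G(u,v)\le d_H(f(u),f(v))\le\lambda\, d_G(u,v)$ for all $u,v$.

\begin{maincorollary}\label{main:algorithm}
The planar distortion of a finite, connected graph can be approximated within an absolute constant factor in polynomial time.
\end{maincorollary}

\noindent The algorithm is Gaussian elimination. It approximates the value; we do not claim that it finds an embedding in polynomial time.

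\subsection{More related work}

Chepoi, Dragan, Newman, Rabinovich and Vax\`es \cite{CDNRV} gave constant-factor approximations for the distortion of a graph into trees and into outerplanar graphs. Fat minors characterise the graphs quasi-isometric to trees, to outerplanar graphs and to $K_4$-minor-free graphs \cite{GP,CDNRV,AJKW}, but the analogous statement for general excluded minors is false \cite{DHIM,ADG}. MacManus \cite{Mac24} characterised the finitely presented groups that are virtually planar in terms of fat minors.

The one deep result that we use is that string graphs are quasi-isometric to planar graphs, proved by Davies \cite{Dav} and by Chang, Conroy, Tan and Zheng \cite{CCTZ}. It covers drawings in which distant edges do not cross at all. Our task is to produce such a drawing from the parity condition.

Several ingredients have precedents. Crossing parities as a cohomological obstruction go back to van Kampen and Wu; see \cite{Sch}. Hanani--Tutte theorems for drawings on concentric levels appear in \cite{FPS}, and Quicksort on tournaments in \cite{ACN}. A tripod lemma similar to Lemma~\ref{lem:tripod} is used in \cite{DGHLM}, and Lemma~\ref{lem:blocks} is a variant of the coarse block-cutvertex decomposition of \cite{AG}. We prove the versions that we need.

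\subsection{How this paper is organised}

Section~\ref{sec:prelim} introduces the algebra. The parities behave like cyclic orders of paths leaving a ball, except that four paths may be `twisted'. In Section~\ref{sec:stars} we show that this can only happen at a separator consisting of at most two balls. In Section~\ref{sec:rigid} we draw, level by level, every set of vertices that is not split too much by such separators. In Section~\ref{sec:decomp} we decompose an arbitrary graph into sets of this kind. Section~\ref{sec:main} contains the proofs of the main results.

\section{Preliminaries}\label{sec:prelim}

\subsection{Walks, distance and balls}

We write $d$ for the distance in $G$, and $B(U,t)$ for the set of vertices at distance at most $t$ from a vertex or set $U$. For $W\subseteq V(G)$, we write $d_W$ and $B_W$ for distances and balls in $G[W]$. In algebraic expressions a walk stands for the sum of its edges in the edge space over $\F_2$. Closed walks have no ends. Throughout,
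\[
r:=80\qquad\text{and}\qquad R:=2000\,r .
\]
We make no attempt to optimise constants.

\subsection{Representations}

A \defn{string} is a non-empty, connected, finite union of points and segments in the plane. An \defn{$M$-representation} of a set $Z\subseteq V(G)$ assigns a string to every vertex of $Z$ so that the strings of adjacent vertices meet, and the strings of vertices at distance more than $M$ in $G$ are disjoint. The main work is the proof of the following theorem.

\begin{thm}\label{thm:rep}
There is an absolute constant $M$ such that, for every finite, connected graph $G$ with a $3$-even drawing, $V(G)$ has an $M$-representation.
\end{thm}

Until the end of Section~\ref{sec:decomp}, $G$ is a finite, connected graph with a $3$-even drawing.

\subsection{The crossing form}

\begin{lem}\label{lem:form}
There is a bilinear form $b$ on the edge space of $G$ such that all walks $A,A'$ satisfy:
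\begin{enumerate}[label=\rm(b\arabic*)]
\item\label{b1} $b(A,A')=0$ if $d(A,A')\ge3$;
\item\label{b2} $b(A,A')=0$ if $A$ and $A'$ are closed;
\item\label{b3} $b(A,A')=b(A',A)$ if no end of either walk lies on the other;
\item\label{b4} $b(A,A')+b(A',A)=1$ if $A,A'$ are paths that start at the same leaf of $G$ and neither contains the last vertex of the other.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\eps$ be a small generic vector, and let $b(e,f)$ be the parity of the number of crossings of $e$ with the translate $f+\eps$. Then \ref{b1} holds as the drawing is $3$-even, and \ref{b2} holds as closed curves cross evenly.

Parametrise the drawn walks by $[0,1]$. Then $b(A,A')$ and $b(A',A)$ are the degrees modulo $2$ of the map $(s,t)\mapsto A(s)-A'(t)$ at $\eps$ and at $-\eps$. They differ by the number of times that the image of the boundary of $[0,1]^2$ crosses the segment from $-\eps$ to $\eps$. In \ref{b3} this image avoids $0$, after cancelling opposite sides of the square if a walk is closed. In \ref{b4} it passes through $0$ once, as a straight segment.
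\end{proof}

By \ref{b2}, if $C$ is closed, then $b(A,C)$ and $b(C,A)$ depend only on the ends of the walk $A$.

\section{Twisted stars}\label{sec:stars}

Four disjoint curves leaving a disc have a cyclic order, and of the three ways to split them into two pairs exactly one alternates. In an even drawing all three may alternate. In this section we show that this forces a separator made of two balls. We first need to bring three paths close together without letting them touch.

\begin{lem}\label{lem:tripod}
Let $\kappa\ge1$, let $W$ be a connected subgraph of $G$, and let $Q_1,Q_2,Q_3$ be walks that are pairwise at least $\kappa$ apart, start outside $B(W,2\kappa)$ and end in $W$. Then there are a vertex $q$ of $W$ and walks $F_i$ in $Q_i\cup B(W,\kappa)$, with the same first vertex as $Q_i$, that are pairwise at least $\kappa$ apart and end in $B(q,2\kappa)$.
\end{lem}

\begin{proof}
Consider walks $F_1,F_2,F_3$ as in the statement, except for the condition on their ends, together with a walk $\Pi$ in $W$ such that, after renumbering, $\Pi$ joins the end of $F_1$ to the end of $F_3$, and $d(F_2,\Pi)=\kappa$ is attained at the end of $F_2$. Such walks exist: let $\Pi$ pass through the ends of $Q_1,Q_2,Q_3$ in this order, and shorten $Q_2$. Choose them with $\Pi$ as short as possible.

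Let $\gamma$ be a path of length $\kappa$ from the end of $F_2$ to a vertex $q$ of $\Pi$. Split $\Pi$ at $q$ into $\Pi_1$ and $\Pi_3$, where $\Pi_i$ contains the end of $F_i$. If both $F_1$ and $F_3$ come within distance $\kappa$ of $\gamma$, we shorten them and are done. So suppose not.

Call $F_1$ \defn{blocked} if $d(F_1,\gamma\cup\Pi_3)\le\kappa$, and $F_3$ blocked if $d(F_3,\gamma\cup\Pi_1)\le\kappa$. By symmetry we may assume that either $F_3$ is not blocked, or both are blocked and $d(F_3,\gamma)>\kappa$. Follow $F_1$ and then $\Pi_1$ up to the first vertex at distance $\kappa$ from $\gamma\cup\Pi_3$, and call this walk $F_1'$. In both cases $d(F_3,\gamma)>\kappa$, and $F_1'$ is at least $\kappa$ away from $F_2$ and $F_3$.

If $F_1'$ ends within distance $\kappa$ of $\gamma$, then $F_1'$, $F_2$ and $F_3\cup\Pi_3$ are as desired. Otherwise extend $F_2$ by $\gamma$ and the first edge of $\Pi_3$, and replace $\Pi$ by the rest of $\Pi_3$. With $F_1'$ in the role of $F_2$, this contradicts the choice of $\Pi$.
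\end{proof}

Let $P_1,\dots,P_4$ be walks that start at a vertex $z$ and end outside $B(z,R)$. Let $p_i$ be the first vertex of $P_i$ at distance $R/2$ from $z$. It splits $P_i$ into an initial part $P_i^-$ and a final part $P_i^+$. The walks form a \defn{star} of radius $\rho\le R/4$ if
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} vertices of distinct $P_i$ that both have distance at least $\rho$ from $z$ are more than $2r$ apart, and
\item\label{S2} $d(z,P_i^+)\ge\rho+10r$ for all $i$.
\end{enumerate}
The star is \defn{twisted} if $b(P_i+P_j,P_k+P_l)=1$ whenever $\{i,j,k,l\}=\{1,2,3,4\}$.

\begin{lem}\label{lem:cut}
Suppose that the four walks of a twisted star end in the same component $T$ of $G-B(z,R)$. Then there are $u\in B(z,\rho)$ and $v\in T$ such that three of the $P_i^+$ lie in three distinct components of $G-B(\{u,v\},r)$.
\end{lem}

\begin{proof}
By \ref{S1} and \ref{S2}, $d(P_i^+,P_j)>2r$ for $i\ne j$. So the equations defining `twisted' hold for the $P_i^-$ too.

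Apply Lemma~\ref{lem:tripod} with $\kappa=40$ twice: to $B(z,\rho)$, following $P_i^-$ backwards from $p_i$ until it meets this ball, and to $T$, following $P_i^+$, both times for $i=1,2,3$. This yields vertices $u\in B(z,\rho)$ and $v\in T$. Stop the six walks when they first reach distance $r$ from $u$ or $v$. We obtain walks $\Theta_1,\Theta_2,\Theta_3$, pairwise at least $40$ apart, such that $\Theta_i$ passes through $p_i$, has one half in $P_i^-\cup B(z,\rho+40)$ and has the other half in $P_i^+\cup B(T,40)$. Define a walk $\Theta_4$ of the same form by following $P_4$ from $p_4$ in both directions to $B(z,\rho)$ and to $T$, and continuing inside these towards $u$ and $v$.

Let the \defn{depth} of a vertex $x$ be $\max\{0,r-d(x,\{u,v\})\}$. All vertices of the $\Theta_i$ have depth $0$. We claim the following for $\{i,j,k,l\}=\{1,2,3,4\}$.
\begin{equation}\label{eq:link}
\text{Every $p_i$--$p_j$ walk $P$ has a vertex $x$ with $d(x,\Theta_k\cup\Theta_l)<5+\operatorname{depth}(x)$.}
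\end{equation}
Complete $\Theta_k\cup\Theta_l$ to a closed walk $C$ by shortest paths from its ends to $u$ and $v$. A vertex $x$ within distance $2$ of one of these paths is within distance $4+\operatorname{depth}(x)$ of an end of $\Theta_k$ or $\Theta_l$. So if \eqref{eq:link} fails, then $b(P,C)=0$.

Split $C$ at $p_k,p_l$ into $C^-\ni u$ and $C^+\ni v$. Set $A:=P_i^-+P_j^-$, and let $A'$ be a $p_i$--$p_j$ walk in $P_i^+\cup P_j^+\cup T$. By \ref{b1}, $b(A,C^+)=0$. The closed walk $C':=C^-+P_k^-+P_l^-$ is at least $3$ away from $A'$, so $b(A,C')=b(A',C')=0$. Hence
\[
1=b(A,P_k^-+P_l^-)=b(A,C)=b(P,C),
\]
which proves \eqref{eq:link}.

Next, $\Theta_4$ is more than $15$ away from the other $\Theta_i$. Otherwise follow it from $p_4$ to a first vertex within distance $15$ of one of them, say $\Theta_1$, take a shortest path to $\Theta_1$, and follow $\Theta_1$ to $p_1$. The vertices of the shortest path have depth at most $15$ and are at least $25$ away from $\Theta_2\cup\Theta_3$. So this walk violates \eqref{eq:link}.

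Now suppose that two of the $p_i$ are joined by a walk avoiding $B(\{u,v\},r)$. Take a minimal subwalk that joins $B(\Theta_i,5)$ to $B(\Theta_j,5)$ for some $i\neq j$. Extend it by shortest paths to $\Theta_i$ and $\Theta_j$, and along these to $p_i$ and $p_j$. Again \eqref{eq:link} is violated. So the $p_i$ lie in distinct components of $G-B(\{u,v\},r)$. Finally, no $P_i^+$ meets $B(u,r)$, and at most one meets $B(v,r)$.
\end{proof}

\section{Representations of rigid sets}\label{sec:rigid}

A set $Z\subseteq V(G)$ is \defn{$D$-rigid} if
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} for every vertex $u$, at most one component of $G-B(u,R)$ meets $Z\sm B(u,D)$, and
\item\label{R2} for all $u,v$ with $d(u,v)\ge10r$, at most two components of $G-B(\{u,v\},r)$ meet $Z\sm B(\{u,v\},D)$.
\end{enumerate}
A \defn{height function} with root $o$ is a map $\ell\colon V(G)\to\N$ with $\ell(o)=0$ whose values at adjacent vertices differ by at most $2$, together with a choice for every $v\ne o$ of a neighbour of smaller height, its \defn{parent}. In this section we prove the following.

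\begin{prop}\label{prop:rigid}
For every $D\ge R$ there is some $M$, depending only on $D$, such that every $D$-rigid set $Z$ that is closed under taking parents for some height function has an $M$-representation.
\end{prop}

Here is the idea. Winding numbers tell us which of the high vertices ought to lie in the same face of the low part of the graph, and we group them into classes accordingly. Rigidity allows us to turn the parities into a cyclic order around each class. We then draw the classes in discs, starting with the highest ones.

\subsection{Classes}

Fix $Z$, $D$ and $\ell$. Attach a leaf to $o$, drawn with a very short edge, and let $b$ be the form of Lemma~\ref{lem:form} for this graph. The \defn{strand} $L_v$ is the path from $v$ through its successive parents to this leaf. The leaf serves only to make \ref{b4} available. If $y$ and $p$ lie on a common strand, then $d(y,p)\le|\ell(y)-\ell(p)|$, so every vertex $x$ satisfies
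\begin{equation}\label{eq:strand}
d(x,y)\le3\,d(x,p)+|\ell(x)-\ell(y)|.
\end{equation}
The \defn{$n$-ancestor} of $v$ is the first vertex of $L_v$ of height at most $n$, or $o$ if $n<0$. We write $X_n(F)$ for the set of $n$-ancestors of the vertices in a set $F$.

For every pair $x,x'$ fix a shortest $x$--$x'$ path, and let $C_{xx'}$ be the closed walk formed by this path and the two strands down to $o$. Define the \defn{winding number} $w_{xx'}(y):=b(C_{xx'},L_y)$. By \ref{b1} and \ref{b2},
\begin{equation}\label{eq:wind}
w_{xx'}\text{ is constant on every walk at distance at least $3$ from }C_{xx'}.
\end{equation}

Set
\[
D_1:=30D,\quad D_2:=10^5D_1,\quad c:=10^4D_2,\quad m_i:=10i,\quad n_i:=m_i-c-10 .
\]
The only \defn{class of rank $0$} is $Z$. Let $F$ be a class of rank $i$. Its \defn{splitting pairs} are the pairs of distinct $x,x'\in X_n(F)$ with $d(x,x')\le c$, for $n_i<n\le n_{i+1}$. Partition $\{y\in F:\ell(y)\ge m_{i+1}\}$ according to the values $w_{xx'}(y)$ for all splitting pairs. The parts are the \defn{children} of $F$, and they are classes of rank $i+1$. The walks $C_{xx'}$ used here have height at most $m_{i+1}-10$. So, by \eqref{eq:wind}, no edge joins two different children.

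For the next three lemmas, fix a class $F$ of rank $i$ and some $n\le n_i$, and set $X:=X_n(F)$. By induction on $i$,
\begin{equation}\label{eq:class}
w_{xx'}\text{ is constant on $F$ for all }x,x'\in X\text{ with }d(x,x')\le c.
\end{equation}
For $x,y\in X$ at distance at least $20$, let $\sigma(x,y):=b(L_x,L_y)$. By \ref{b4}, $\sigma(x,y)+\sigma(y,x)=1$. Extend $\sigma$ arbitrarily to the other pairs of distinct vertices of $X$, subject to this equation. For distinct $x,y,z$, and for $\{x,x'\}$ disjoint from $\{y,y'\}$, put
\begin{align*}
\tau(x,y,z)&:=\sigma(x,y)+\sigma(y,z)+\sigma(z,x),\\
\alpha(xx'|yy')&:=\sigma(x,y)+\sigma(x,y')+\sigma(x',y)+\sigma(x',y').
\end{align*}
If $\sigma$ came from a linear order, then $\tau$ would be the cyclic orientation of a triple and $\alpha$ would record whether two pairs alternate. In any case $\alpha$ is symmetric in the two pairs, and $\alpha(xx'|yy')=\tau(x,y,y')+\tau(x',y,y')$ for $y\neq y'$.

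\begin{lem}\label{lem:local}
\begin{enumerate}[label=\rm(\roman*)]
\item\label{loc1} If $x,y\in X$ and $d(x,y)\ge22$, then $\sigma(x,y)$ does not change when we pass to the $(n-1)$-ancestors of $x$ and $y$.
\item\label{loc2} Let $20\le t\le c$ and $x,x',y,y'\in X$. If $d(x,x')\le t$ and $d(x,\{y,y'\})\ge4t$, then $\alpha(xx'|yy')=0$.
\end{enumerate}
\end{lem}

\begin{proof}
\ref{loc1} Each strand loses at most one edge, which is at least $3$ away from the other strand by \eqref{eq:strand}.

\ref{loc2} Let $y$ be the $n$-ancestor of $\hat y\in F$. By \eqref{eq:strand}, $L_{\hat y}$ is at least $3$ away from the shortest $x$--$x'$ path. Its part between $\hat y$ and $y$ is also at least $3$ away from $L_x\cup L_{x'}$, since otherwise a comparison of heights gives $d(y,\{x,x'\})\le12$. Hence $\sigma(x,y)+\sigma(x',y)=w_{xx'}(\hat y)$. The same holds for $y'$, and \eqref{eq:class} gives the claim.
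\end{proof}

\subsection{Cyclic orders}

Four vertices of $X$ are \defn{twisted} if $\alpha=1$ for each of the three ways to split them into pairs. The next lemma is the only place where we use rigidity.

\begin{lem}\label{lem:untwisted}
No four vertices of $X$ that are pairwise at least $D_1$ apart are twisted.
\end{lem}

\begin{proof}
Suppose that $y_1,\dots,y_4$ are. Let $n'<n$ be maximal such that two of their $n'$-ancestors $x_1,\dots,x_4$ are within distance $10r$, say $x_1$ and $x_2$. By Lemma~\ref{lem:local}\,\ref{loc1} the $x_j$ are twisted. So by Lemma~\ref{lem:local}\,\ref{loc2} we may assume that $d(x_1,x_3)\le40r$. Set $z:=x_1$. As $n-n'+1\ge(D_1-10r)/2$, we have $d(z,y_j)\ge7D$ for all $j$.

Let $U_j$ be the part of $L_{y_j}$ between $y_j$ and $x_j$. Then
\begin{equation}\label{eq:legs}
d(U_j,L_{y_k})>2r\quad\text{for }j\ne k,
\end{equation}
since otherwise the ancestors of $y_j$ and $y_k$ at some level in $[n',n]$ would be within distance $6r+2$.

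We define a star with centre $z$. If $d(z,x_j)\le200r$, let $P_j$ be the fixed shortest $z$--$x_j$ path followed by $U_j$. If this applies to $j=4$, put $\rho:=200r+1$. Otherwise put $\rho:=40r+1$, and let $P_4$ run down $L_z$ to $o$ and then up $L_{y_4}$; in this case $d(z,L_{y_4})\ge60r$ by \eqref{eq:strand}. Condition \ref{S1} follows from \eqref{eq:legs} and the fact that vertices of $U_1$ and $L_z$ within distance $2r$ of each other lie in $B(z,4r)$. Condition \ref{S2} follows by comparing heights: once some $U_j$ with $d(z,x_j)\le 200r$, or $L_z$, has reached distance $R/2$ from $z$, it stays at distance at least $(R/2-200r-1)/2$.

The sum $P_j+L_z+L_{y_j}$ is $C_{zx_j}$ or $0$. By \eqref{eq:wind} and \eqref{eq:class}, each of these closed walks has the same winding number at $y_1,\dots,y_4$. Using \ref{b3}, we obtain
\[
b(P_j+P_{j'},P_k+P_{k'})=b(L_{y_j}+L_{y_{j'}},L_{y_k}+L_{y_{k'}})=1
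\]
for distinct $j,j',k,k'$. So the star is twisted. By \ref{R1} its ends lie in one component of $G-B(z,R)$. Let $u,v$ be as in Lemma~\ref{lem:cut}. Each $P_j^+$ lies in $Z$ and has vertices at distance $3D$ and $7D$ from $z$, one of which is outside $B(\{u,v\},D)$. This contradicts \ref{R2}.
\end{proof}

For a linear order $<$ on $X$, define $\tau_<$ and $\alpha_<$ like $\tau$ and $\alpha$, from the indicator of $x<y$.

\begin{lem}\label{lem:order}
There is a linear order on $X$ such that
\begin{enumerate}[label=\rm(O\arabic*)]
\item\label{O1} $\tau_<(x,y,z)=\tau(x,y,z)$ if $x,y,z$ are pairwise at least $D_2$ apart, and
\item\label{O2} $\alpha_<(xx'|yy')=0$ if $d(x,x')\le2D_2$ and $d(x,\{y,y'\})\ge c-2$.
\end{enumerate}
Moreover, $\alpha_<(xx'|yy')=\alpha(xx'|yy')$ whenever $d(\{x,x'\},\{y,y'\})\ge c$.
\end{lem}

\begin{proof}
Adding $f(x)+f(y)$ to $\sigma(x,y)$, for some $f\colon X\to\F_2$, changes neither $\tau$ nor $\alpha$. So we may assume that some $x_0$ has $\sigma(x_0,x)=1$ for all $x\neq x_0$. Write $x\to y$ if $\sigma(x,y)=1$. Order $X$ by Quicksort: choose a pivot $p$, put the vertices $x$ with $x\to p$ before $p$ and the others after $p$, and order both parts recursively. Take $x_0$ as the first pivot.

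We first show that $\alpha_<(xx'|yy')=0$ if $d(x,x')\le t$ and $d(x,\{y,y'\})>4^6t$, where $20\le t\le2D_2$. This includes \ref{O2}. Let $Y_j:=X\cap B(x,4^jt)$ for $0\le j\le6$. By Lemma~\ref{lem:local}\,\ref{loc2}, $\alpha$ vanishes between pairs in $Y_j$ and pairs outside $Y_{j+1}$. The sets $X\sm Y_{6-j}$ have the same property. Passing to these and exchanging the two pairs if necessary, we may assume that $x_0\notin Y_3$. Then for $j\le2$,
\[
a,a'\in Y_j\text{ and }a\to q\to a'\quad\text{imply}\quad q\in Y_{j+1},
\]
because $\alpha(aa'|qx_0)=1$.

Now let $x<q<x'$. The pivot $p$ of the last part containing $x$ and $x'$ lies in $Y_1$. Suppose that $q<p$; the case $q>p$ is symmetric. The pivot $p'$ of the last part containing $x$ and $q$ satisfies $p'=x$ or $x\to p'\to p$, so $p'\in Y_2$. Finally $q=p'$ or $p'\to q\to p$, so $q\in Y_3$. Thus neither $y$ nor $y'$ lies between $x$ and $x'$, as claimed.

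Next let $x_0,x,y$ be pairwise at least $5D_1$ apart, with $x<y$. We show that $x\to y$. Otherwise the pivot $p$ that separated them satisfies $x\to p\to y\to x$, so that $x_0,x,y,p$ are twisted. If $p$ is within distance $D_1$ of one of the other three, this contradicts Lemma~\ref{lem:local}\,\ref{loc2}. If not, it contradicts Lemma~\ref{lem:untwisted}.

This proves \ref{O1} unless one of the three vertices, say $x$, is within distance $5D_1$ of $x_0$. In that case $\alpha(xx_0|yz)=0=\alpha_<(xx_0|yz)$, so we may replace $x$ by $x_0$ and apply the previous paragraph to $y,z$.

For the last assertion, both sides vanish if one of the two pairs has distance at most $D_2$. Otherwise apply \ref{O1}.
\end{proof}

Fix such an order for every class and every $n\le n_i$. It \defn{induces} an order on any set of vertices whose $n$-ancestors lie in $X$, with ties broken by some fixed enumeration of $V(G)$.

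For a class $F$ of rank $i$, let $V_F$ be the set of vertices of height less than $m_{i+1}+2$ that lie on the strand of a vertex of $F$, at or above its $n_i$-ancestor. Heights in $V_F$ differ by at most $h:=c+22$. Order $V_F$ by the order induced from $X_{n_i}(F)$, and set $\Delta(t):=4t+11h$.

\begin{lem}\label{lem:inside}
Let $x,x',y,y'\in V_F$ with $d(x,x')\le t$.
\begin{enumerate}[label=\rm(\roman*)]
\item\label{in1} If $d(x,\{y,y'\})\ge\Delta(t)$, then $xx'$ and $yy'$ alternate if and only if $w_{xx'}(y)\ne w_{xx'}(y')$.
\item\label{in2} If $d(x,y)\ge2\Delta(t)$ and $d(y,y')\le t$, then $w_{xx'}(y)=w_{xx'}(y')$.
\end{enumerate}
\end{lem}

\begin{proof}
\ref{in1} Denote $n_i$-ancestors by bars. The walk $C_{xx'}$ differs from $L_{\bar x}+L_{\bar x'}$ only inside $B(x,t+h)$, and $L_y$ differs from $L_{\bar y}$ only inside $B(y,h)$. By \eqref{eq:strand}, these differences are at least $3$ away from the strands of the other pair. So $w_{xx'}(y)+w_{xx'}(y')=\alpha(\bar x\bar x'|\bar y\bar y')$, and Lemma~\ref{lem:order} applies.

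\ref{in2} By \eqref{eq:strand}, $d(y,C_{xx'})\ge t+3$. Now use \eqref{eq:wind}.
\end{proof}

By \ref{in1} we may name the two values of $w_{xx'}$ \defn{inside} and \defn{outside} so that a vertex of $V_F$ at distance at least $\Delta(d(x,x'))$ from $x$ lies between $x$ and $x'$ if and only if its value is `inside'.

\subsection{Proof of Proposition~\ref{prop:rigid}}

Put
\[
\Delta_1:=\Delta(c)+c,\quad \Lambda:=4\Delta(\Delta_1),\quad \Lambda':=2\Delta(2\Lambda+1)+2\Lambda,\quad g:=10\Lambda'.
\]
Two vertices are \defn{$i$-linked} if they are joined by a walk of length at most $8g$ whose vertices have height at least $m_i-g$. Controlling both the length and the height of these walks will keep errors from accumulating. For a class $F$ of rank $i$, let $\partial F$ be the set of its vertices of height less than $m_i+2$. We prove the following by downward induction on $i$; the case $i=0$ is the proposition, with $M=8g$.

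\begin{quote}\em
Every class $F$ of rank $i$ has a representation in a disc in which vertices whose strings meet are $i$-linked. The string of each vertex of $\partial F$ meets the boundary circle in one point, these points appear in the order of $V_F$, and no other string meets the circle.
\end{quote}

We work in the closed upper half-plane, and identify the vertices of $V_F$ with points on its boundary line, in their order. Let the \defn{band} be $F\cap V_F$.

\medskip\noindent\textbf{Step 1: Reordering the boundary of a child.}
Let $F'$ be a child of $F$, represented in a disc by induction. For $n_i<n\le n_{i+1}$, consider the cyclic order on $\partial F'$ induced from $X_n(F')$. For $n=n_i$, use that induced from $X_{n_i}(F)$. We pass from $n$ to $n-1$ by adding an annulus to the disc and extending each string of $\partial F'$ across it.

Let $\delta(y,y')$ be the distance between the $n$-ancestors of $y$ and $y'$, and fix $y_0\in\partial F'$. Call $y$ \defn{near} if $\delta(y,y_0)<D_2+2$, and \defn{remote} if $\delta(y,y_0)>c$. For each of the two orders, choose angular coordinates in $\mathbb R$, covering $\mathbb R/\mathbb Z$, as follows. Put $y_0$ at $0$ and all vertices that are not near in $(0,1)$. If there are remote vertices, then by \ref{O2} all near vertices lie in the same gap between them as $y_0$; put them in the lift of this gap that contains $0$. If there are none, lift the near vertices arbitrarily. Interpolate linearly between the two sets of coordinates.

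The curves of a near and a remote vertex are disjoint. If $y,y'$ are not near and $\delta(y,y')\ge D_2+2$, then $(y_0,y,y')$ has the same orientation in both orders, by \ref{O1} and Lemma~\ref{lem:local}\,\ref{loc1}. So their curves are disjoint too. Hence curves meet only if $\delta(y,y')\le2c$, and then $d(y,y')\le\Lambda$. At the end, $\partial F'$ appears in the order of $V_F$.

\medskip\noindent\textbf{Step 2: Placing the children.}
Let $I_1,I_2,\dots$ be the intervals of the line spanned by the splitting pairs of $F$, in order of non-increasing length. Each child is inside or outside each $I_k$ according to its winding number, and distinct children differ for some $k$. Add an interval $I_0$ with $V_F$ in its interior and with all children inside. If a vertex of $\partial F'$ is not on the side of $I_k$ prescribed for $F'$, then it is within distance $\Delta_1$ of both ends of $I_k$.

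Let $k=k(F')$ be the last index for which $F'$ is inside $I_k$. Let $J(F')$ be the set of points of the line that lie strictly on the prescribed side of each of $I_0,\dots,I_k$. None of these intervals is shorter than $I_k$, so $J(F')$ is an open interval, possibly empty. We claim that, if $k\ge1$ and $xx'$ is the pair spanning $I_k$, then
\begin{equation}\label{eq:clamp}
\text{the ends of $J(F')$ and all vertices of $\partial F'\sm J(F')$ are within distance $2\Delta(\Delta_1)$ of $x$.}
\end{equation}
This is clear for those not in the interior of $I_k$. Any other such vertex is within distance $\Delta_1$ of both ends of an earlier interval. One of these ends is not in the interior of $I_k$, and Lemma~\ref{lem:inside} gives \eqref{eq:clamp}.

If $J(F')$ meets $J(F'')$, where $F'\ne F''$ and $k(F')\le k(F'')$, then the two children agree on $I_0,\dots,I_{k(F')}$. Hence $k(F')<k(F'')$ and $J(F'')\subseteq J(F')$. We then say that $F''$ is \defn{below} $F'$.

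Assign to every $y\in\partial F'$ a \defn{position} $y^*\in V_F$. If $J(F')$ is empty, let $y^*:=x$. Otherwise, if $y\notin J(F')$, let $y^*$ be the end of $J(F')$ on the side of $y$. If $y\in J(F'')$ for some $F''$ below $F'$, let $y^*$ be the left end of the maximal such interval. In all other cases let $y^*:=y$. Then $d(y,y^*)\le\Lambda$ by \eqref{eq:clamp}; in the third case we also use that $F'$ is outside $I_{k(F'')}$.

The map $y\mapsto y^*$ is weakly monotone on each $\partial F'$. Draw non-crossing arches over the intervals $J(F')$, nested according to `below'. Place the disc of $F'$ under its arch and above the arches below it, or next to $x$ if $J(F')$ is empty. Extend the strings of $\partial F'$ to their positions, so that the extensions meet only at common positions. For every other vertex $y$ of the band, put $y^*:=y$ and take this point as its string.

New intersections in Steps 1 and 2 occur only between band vertices within distance $2\Lambda$. So all vertices whose strings meet are now $(i+1)$-linked.

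\medskip\noindent\textbf{Step 3: Drawing the missing edges.}
Let $e=xx'$ be an edge of $G[F]$ whose strings do not yet meet. Its ends lie in the band. Let $I_e$ be the closed interval between $x^*$ and $x'^*$, and write $C_e$ and $w_e$ for the closed walk and winding number of the pair $x^*,x'^*$. By Lemma~\ref{lem:inside}, a band vertex $y$ with $d(x,y)>\Lambda'$ has $y^*\in I_e$ if and only if $w_e(y)$ is `inside'. By walking along $C_e$ we also see the following, for $j\in\{0,4\}$.
\begin{equation}\label{eq:climb}
\begin{minipage}{0.85\textwidth}\em
Every vertex of height at least $m_{i+1}-g-j$ within distance $2$ of $C_e$ is joined to $x$ by a walk of length at most $2g$ whose vertices have height at least $m_{i+1}-g-j-4$.
\end{minipage}
\end{equation}

Let $N_e$ be the set of vertices joined to $x$ by a walk of length at most $6g$ whose vertices have height at least $m_{i+1}-g-4$. It contains all band vertices within distance $\Lambda'$ of $x$. If the strings of $y,y'\notin N_e$ meet, then $w_e(y)=w_e(y')$. Indeed, otherwise the walk linking them comes within distance $2$ of $C_e$, at most $4g$ steps from one of its ends, and this end lies in $N_e$ by \eqref{eq:climb}.

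Let $Y_e$ be the component containing $I_e$ of the union of $I_e$ with the strings of $F\sm N_e$. By the above, all strings in $Y_e$ belong to vertices with value `inside', and $Y_e$ meets the line only in $I_e$. Take a polygonal $\eps_e$-neighbourhood of $Y_e$ in the half-plane, where the $\eps_e$ are small and increase strictly with the length of $I_e$. Its outer boundary contains an arc from just left of $I_e$ to just right of $I_e$. Extend this arc along the line to $x^*$ and $x'^*$, and call it $\gamma_e$. It meets only strings of $N_e$.

Add every $\gamma_e$ to the string of its vertex $x$, for all missing edges simultaneously. All vertices of $N_e$ are $i$-linked to $x$. So it remains to show that $\gamma_e$ and $\gamma_f$ are disjoint if $e=xx'$ and $f=yy'$ are such that $x$ and $y$ are not $i$-linked.

In that case, \eqref{eq:climb} with $j=4$ shows that the walks defining $N_e$ stay at least $3$ away from $C_f$. Hence $w_f$ is constant on $N_e$, and the ends of $I_e$ and $I_f$ do not alternate. By symmetry we may assume that the ends of $I_e$ lie outside $I_f$. Then $w_f$ is `outside' on $N_e$, so $Y_f$ uses no string of $N_e$. Therefore $Y_f\subseteq Y_e$ if $I_f\subseteq I_e$. If $I_e$ and $I_f$ are disjoint, then so are $Y_e$ and $Y_f$, since $Y_e$ does not meet $I_f$. In both cases $\gamma_e$ and $\gamma_f$ are disjoint.

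Finally, add a strip below the line and extend the strings of $\partial F$ across it. This completes the induction. \qed

\section{Decomposing a graph into rigid sets}\label{sec:decomp}

We now cut $G$ first at single balls and then at pairs of balls. Such separators need not be nested. It will be enough to list their components so that no separator cuts deeply into a later component.

\subsection{Torsos}

A set $W\subseteq V(G)$ is \defn{$s_0$-convex} if $d_W\le d+s_0$ on $W$ and, for every component of $G-W$, its neighbours have pairwise $d_W$-distance at most $s_0$. Fix such a set $W$.

A \defn{splitting sequence} of $W$ with parameter $a$ consists of non-empty proper subsets $C_1,C_2,\dots$ of $W$ and sets $Q_1,Q_2,\dots$ of at most two vertices of $G$ each, with the following property.
\begin{equation}\label{eq:split}
\begin{minipage}{0.85\textwidth}\em
If $j\le i$ and $x\in C_i$ is incident with an edge between $C_j$ and $W\sm C_j$, then $d(x,Q_i)\le a$.
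\end{minipage}
\end{equation}
Put $s:=10(a+s_0+r)$. The \defn{nodes of index $i$} are the vertex sets of the components of $G[C_i]$ after deleting, for all $j<i$, the edges between $C_j$ and $W\sm C_j$. The only node of index $0$ is $W$. If two nodes meet, then the one of larger index is contained in the other. So the nodes, taken with their indices, form a tree with root $W$.

Let $A$ be a node of index $i\ge1$. By \eqref{eq:split}, every vertex of $A$ with a neighbour in $W\sm A$ is within distance $a$ of some $q\in Q_i$. For each $q$ that occurs, choose one such vertex. These are the \defn{poles} of $A$, and also of $W\sm A$. Both ends of every edge between $A$ and $W\sm A$ are within $d_W$-distance $s$ of a pole.

The \defn{sides} of a node $A$ are its children and, unless $A$ is the root, the set $W\sm A$. They are pairwise disjoint. The vertices of $W$ in no side are the \defn{own} vertices of $A$; each vertex of $W$ is an own vertex of exactly one node. The \defn{core} of $A$ consists of its own vertices and the poles of its sides. It is a subset of $A$. We have:
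\begin{equation}\label{eq:home}
\text{If the core of $A$ has a vertex $x\in C_i$ with $d(x,Q_i)>a$, then $A\subseteq C_i$.}
\end{equation}
Indeed, by \eqref{eq:split}, $x$ can only have been chosen as a pole for nodes of index larger than $i$. So, whether $x$ is a pole or an own vertex, the node of index $i$ containing $x$ is $A$ or an ancestor of $A$.

Write $P_U$ for the set of poles of a side $U$. Call $U$ \defn{long} if it has two poles at $d_W$-distance more than $1000s$. The splitting sequence is \defn{good} if the poles of every long side $U$ are joined by a path in $G[U\cup B_W(P_U,s)]$. Assume this, and let $\Pi_U$ be a shortest such path. Any path in $G[W]$ can leave $U$ only through $B_W(P_U,s)$. This gives, for all vertices $p,q$ of $\Pi_U$:
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} along $\Pi_U$, the vertex $p$ is at most $d_W(p,P_U)$ steps from an end;
\item\label{P2} if $d_W(p,q)\le500s$, then the subpath between $p$ and $q$ has length at most $d_W(p,q)+2s$.
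\end{enumerate}

Go through the paths $\Pi_U$ of the long sides of $A$ in order of non-decreasing length. \defn{Keep} a path unless its two ends are within $d_W$-distance $100s$ of the two ends of a path already kept. The \defn{torso} $Z_A\subseteq W$ consists of the own vertices of $A$, the balls $B_W(P_U,2000s)$ for all its sides $U$, and the kept paths. For every side $U$,
\begin{equation}\label{eq:shallow}
\text{each vertex of $Z_A$ is within $d_W$-distance $2000s+1$ of $W\sm U$, unless $\Pi_U$ is kept and contains it.}
\end{equation}

\begin{lem}\label{lem:glue}
If every torso of a good splitting sequence of $W$ has an $M$-representation, then $W$ has an $M'$-representation, where $M'$ depends only on $M$ and $s$.
\end{lem}

\begin{proof}
Represent each torso $Z_A$ on its own sphere. Put $t:=M+4000s$, and call a vertex of a kept path \defn{inner} if it is more than $t$ steps from both ends. By \ref{P1} and \eqref{eq:shallow}, the strings of inner vertices meet only strings of the same path. So the strings of a kept path contain an arc, possibly trivial, from a string of its first $t+1$ vertices to a string of its last $t+1$ vertices, whose interior meets only strings of its inner vertices. Call this arc a \defn{corridor}, and discard the strings of all inner vertices.

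Assign to every long side of $A$ the corridor of its own path if that was kept, and otherwise that of a kept path with nearby ends. The two ends of the corridor are the \defn{ports} of the two poles. For any other side, choose a point on the string of one of its poles as the port of all its poles. In all cases the string of a pole is joined to its port by a chain of boundedly many remaining strings.

For each side choose a small disc next to its corridor or port, and join the port of each of its poles to a separate boundary point of this disc by an arc, a \defn{hair}. By running the hairs alongside the corridors, we can make these discs and hairs avoid the strings and each other, except at the ends of the hairs. Remove the interiors of the discs. For every non-root node $A$, identify the circle for the side $W\sm A$ of $A$ with the circle for the side $A$ of its parent, matching the hairs of the same pole. As we glue along a tree, the result is a sphere.

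Let $x\in W$ be an own vertex of $A_x$. Its new string contains its string on the sphere of $A_x$. In addition, whenever $x$ is incident with an edge between a node $A$ and $W\sm A$, choose a pole of $A$ within $d_W$-distance $s$ of $x$. On the spheres of $A$ and of its parent, add the string of $x$, a bounded chain of strings from it to the port of this pole, and the hair.

The tree edges involved form a subtree containing $A_x$, so the new string is connected. The new strings of adjacent vertices $x,y$ meet on the sphere of $A_x$. On every sphere, the new string of $x$ consists of old strings of vertices at bounded distance from $x$, and of hairs attached to them. So new strings meet only if their vertices are at bounded distance.
\end{proof}

\subsection{Cutting at one ball}

An \defn{$s_0$-block} is an $s_0$-convex set that satisfies \ref{R1} with $D=s_0$.

\begin{lem}\label{lem:blocks}
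There is an absolute constant $s_0\ge R$ such that $V(G)$ has a good splitting sequence with parameter $4R$ whose torsos are $s_0$-blocks.
\end{lem}

\begin{proof}
Fix a vertex $o$. For all vertices $u$, in order of non-decreasing distance from $o$, list the components $C_i$ of $G-B(u,R)$ that do not contain $o$, with $Q_i=\{u_i\}:=\{u\}$. A vertex $x$ as in \eqref{eq:split} has $d(o,x)\le d(o,u_i)+R+1$. A shortest $x$--$o$ path meets $B(u_i,R)$, so $d(x,u_i)\le3R+1$. Thus we have a splitting sequence of the $0$-convex set $V(G)$. It is good, as every side has only one pole.

Every vertex of a torso $Z_A$ is joined to the core by a path in $G[Z_A]$ of length at most $2000s$. So \eqref{eq:home} gives \ref{R1} with $D=3000s$. A shortest path between core vertices lies in $Z_A$, because each of its maximal subpaths in a side starts and ends within distance $s$ of the pole. Hence $d_{Z_A}\le d+8000s$. A component of $G-Z_A$ lies in a side together with its neighbours, and these are within distance $3000s$ of the pole by \eqref{eq:shallow}. So $Z_A$ is a $14000s$-block.
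\end{proof}

\subsection{Cutting at two balls}

Now let $W$ be an $s_0$-block, with $s_0$ from Lemma~\ref{lem:blocks}. For vertices $u,v$ with $d(u,v)\ge10r$, a component of $G-B(\{u,v\},r)$ is \defn{big} if it meets $W\sm B(\{u,v\},10s_0)$. The pair $\{u,v\}$ is a \defn{fork} if it has at least three big components. By \ref{R1}, every big component of a fork has neighbours in both balls.

For a component $C$, let $\pi(C)$ be the largest size of a subset of $C\cap W$ with pairwise distances more than $2s_0$. For every fork, call one big component with maximal $\pi$ its \defn{main} component.

\begin{lem}\label{lem:nested}
Let $C$ and $C'$ be big components of forks $\{u,v\}$ and $\{u',v'\}$, respectively, other than the main ones. If $B(u',r)\subseteq C$, then $\pi(C')<\pi(C)$.
\end{lem}

\begin{proof}
We first show that one component $O$ of $G-B(\{u',v'\},r)$ contains all of
\[
W^-:=W\sm(C\cup B(\{u,v\},s_0)).
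\]
If $B(v',r)\subseteq C$, this holds because $G-C$ is connected.

Suppose that $B(v',r)$ meets one of the two balls, say $B(u,r)$. By \ref{R1}, every vertex of $W^-$ is joined to $C$ by a path avoiding $B(u,R)\supseteq B(v',r)$. This path reaches $B(v,r)$ before $C$, so the component containing $B(v,r)$ is as required.

Otherwise $B(v',r)$ lies in a component of $G-B(\{u,v\},r)$ other than $C$. A third big component then joins $B(u,r)$ to $B(v,r)$, and only the component of $G-B(\{u',v'\},r)$ containing these can have neighbours in both $B(u',r)$ and $B(v',r)$. This is impossible, as $\{u',v'\}$ is a fork. So $O$ exists.

Since $G[W]$ is connected, a big component of a fork contains vertices of $W$ at distance $3s_0$, $6s_0$ and $9s_0$ from the fork. Hence the union of two big components $E,E'$ of the same fork contains $\pi(E)+3$ vertices of $W$ with pairwise distances more than $2s_0$. At most two of them lie in $B(\{u,v\},s_0)$.

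Applying this to two big components of $\{u',v'\}$ other than $O$ shows that $\pi(E)<\pi(C)$ for every big component $E\ne O$ of $\{u',v'\}$. Applying it to the main component of $\{u,v\}$ and another big component different from $C$ shows that $\pi(O)>\pi(C)$. So if $O$ is big, then it is the main component of $\{u',v'\}$. Thus $C'\ne O$, and the claim follows.
\end{proof}

\begin{lem}\label{lem:forks}
There is an absolute constant $D$ such that $W$ has a good splitting sequence with parameter $4r$ whose torsos are $D$-rigid.
\end{lem}

\begin{proof}
List the sets $C\cap W$, for all big components $C$ of all forks other than the main ones, in order of non-increasing $\pi(C)$. Let $Q_i$ be the corresponding fork. If \eqref{eq:split} failed with $a=4r$, then a ball of the earlier fork would lie in the later component, contrary to Lemma~\ref{lem:nested}.

The sequence is good. Indeed, a node $A$ is connected and contains its poles. If it has two poles, we can also join them by a walk in $G$ that stays in $B(Q_i,a)$ and in another big component of its fork $Q_i$. Replace every excursion of this walk outside $W$ by a path in $G[W]$ of length at most $s_0$. The result meets $A$ only within $d_W$-distance $s$ of the poles.

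Let $Z_A$ be a torso and $D:=10^4s$. It inherits \ref{R1} from $W$. Suppose that three components of $G-B(\{u,v\},r)$ violate \ref{R2}. They are big, so $\{u,v\}$ is a fork. By \eqref{eq:home}, at most one big component contains a core vertex outside $B(\{u,v\},a)$. So two of the three components, $E$ and $E'$, contain none.

A vertex of $Z_A\cap E$ outside $B(\{u,v\},D)$ must then lie on a kept path. The ends of this path are in the core. So it has a subpath of length more than $D$ whose ends lie in $B(\{u,v\},a)$ and whose interior lies in $E\sm B(\{u,v\},a)$. By \ref{P2}, one end is in $B(u,a)$ and the other in $B(v,a)$. The same holds for $E'$.

By \ref{P2} again, the two subpaths belong to different kept paths $\Pi_U$ and $\Pi_{U'}$. As $U$ and $U'$ are disjoint, each end of either subpath is within $d_W$-distance $4s$ of a pole of its own side. By \ref{P2}, its two ends are close to different poles. So the ends of $\Pi_U$ are within $d_W$-distance $9s$ of the ends of $\Pi_{U'}$, and we would not have kept both.
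\end{proof}

To apply Proposition~\ref{prop:rigid}, we need strands that stay close to the torso. This is why we kept the shortest paths first.

\begin{lem}\label{lem:height}
For every torso $Z$ in Lemma~\ref{lem:forks} there is a height function such that all strands of vertices of $Z$ stay within an absolutely bounded distance of $Z$.
\end{lem}

\begin{proof}
Give the edges of $G[Z]$ weight $1$ and all other edges weight $2$; call the latter \defn{heavy}. Let $\ell$ be the weighted distance from some $o\in Z$, with parents chosen along paths of minimum weight.

We claim that if $\Gamma$ is a path of $m\ge 1$ heavy edges in $G[W]$ with ends in $Z$, then the weighted distance between its ends is at most $m+20000s$. Such a path lies in a single side $U$. By \eqref{eq:shallow}, each of its ends lies on the kept path $\Pi_U$ or within $d_W$-distance $3000s$ of $P_U$. In the second case extend $\Gamma$ to a nearest pole. If $U$ is not long, the claim is clear. If $\Pi_U$ is kept, then its subpath between the new ends is no longer than the extended walk. Otherwise the new ends are poles. If they are distinct, some kept path with nearby ends is no longer than $\Pi_U$, and hence no longer than the extended walk. This proves the claim.

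Now let $\Gamma$ be a maximal subpath of heavy edges in the strand of a vertex of $Z$. Its ends lie in $Z$ and have weighted distance $2|\Gamma|$. They are joined in $G[W]$ by a path $\Gamma'$ of length at most $|\Gamma|+s_0$. So $\Gamma'$ has at most $2s_0$ edges of weight $1$. By the claim, each of its maximal heavy subpaths has length at most $20000s+2s_0$. Hence $|\Gamma'|$ is bounded, and so is $|\Gamma|\le|\Gamma'|$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rep}}

Let $W$ be a torso from Lemma~\ref{lem:blocks}, and let $Z$ be a torso of $W$ from Lemma~\ref{lem:forks}. Close $Z$ under taking parents for the height function of Lemma~\ref{lem:height}. The resulting set lies within bounded distance of $Z$, so it is $D'$-rigid for an absolute constant $D'$. By Proposition~\ref{prop:rigid}, it has an $M$-representation for an absolute constant $M$, and hence so does $Z$. Applying Lemma~\ref{lem:glue} first to each $W$ and then to $V(G)$ proves the theorem. \qed

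\section{Proofs of the main results}\label{sec:main}

\subsection{The coarse Hanani--Tutte Theorem}

A \defn{string graph} is an intersection graph of curves in the plane. We use the following result.

\begin{thm}[Davies \cite{Dav}; see also \cite{CCTZ}]\label{thm:string}
There is an absolute constant $C_0$ such that for every finite, connected string graph $S$ there is a planar graph $H$ on $V(S)$ with $C_0^{-1}d_S\le d_H\le C_0\,d_S$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main:finite}]
Let $G'$ be the graph on $V(G)$ in which distinct vertices are adjacent if their distance in $G$ is at most $K$. Then $d_{G'}=\lceil d_G/K\rceil$. Draw each edge of $G'$ along a shortest path in a $K$-even drawing of $G$, and perturb into general position. Edges at distance at least $3$ in $G'$ follow paths at distance at least $K$ in $G$, so this drawing is $3$-even.

By Theorem~\ref{thm:rep}, $V(G')$ has an $M$-representation. Every string can be traced by a curve, so the intersection graph $S$ of the strings is a string graph. It satisfies $d_S\le d_{G'}\le Md_S$. Now apply Theorem~\ref{thm:string}.
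\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:HT}]
Suppose that $f$ is a quasi-isometry from $G$ to a planar graph. Draw each edge $uv$ of a finite subgraph of $G$ along a shortest $f(u)$--$f(v)$ path, and perturb. These paths have bounded length, so sufficiently distant edges do not cross.

Conversely, fix a vertex $o$, and let $G_n$ be the finite graph obtained by contracting each component of $G-B(o,n)$ to a vertex. Choose a finite subgraph of $G$ that contains all edges meeting $B(o,n)$ and, in each of these components, a rooted tree joining the ends of such edges. Take a $K$-even drawing of this subgraph and extend the edges along the trees to the roots. After perturbation, this gives a $K$-even drawing of $G_n$.

Let $H_n$ be the planar graph from Theorem~\ref{main:finite}. Its edges join vertices at distance at most $CK$ in $G_n$. As $G$ is locally finite, a subsequence of the $H_n$ converges to a graph $H$ on $V(G)$ that satisfies the inequalities of Theorem~\ref{main:finite}. It is countable and all its finite subgraphs are planar, so it is planar.
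\end{proof}

\subsection{Obstructions and planar distortion}

Fix a drawing of a finite graph, and let $\operatorname{cr}(e,f)$ be the parity of the number of crossings of disjoint edges $e,f$. The following fact is classical; see \cite{Tut,Sch}. The parities of all drawings of the graph are exactly the functions
\begin{equation}\label{eq:system}
\{e,f\}\mapsto\operatorname{cr}(e,f)+\sum_{v\in f}x_{e,v}+\sum_{v\in e}x_{f,v},\qquad x_{e,v}\in\F_2 ,
\end{equation}
where $x_{e,v}$ records whether $e$ is pulled over $v$. So a $K$-even drawing exists if and only if the expressions \eqref{eq:system}, for all pairs at distance at least $K$, have a common zero.

\begin{proof}[Proof of Corollary~\ref{main:obstruction}]
This linear system has no solution if and only if some set of its equations sums to $1=0$. The variables cancel in such a sum exactly when the corresponding pairs form a $K$-fat van Kampen cycle. The constant term is then $1$ exactly when the cycle is odd. Now apply Theorem~\ref{main:HT}.
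\end{proof}

\begin{proof}[Proof of Corollary~\ref{main:algorithm}]
Start from a straight-line drawing with the vertices in convex position. By solving the system for $K=1,\dots,|V(G)|$, we find in polynomial time the least $K$ for which $G$ has a $K$-even drawing.

Given an embedding of distortion $\lambda$ into a planar metric, draw the edges of $G$ along shortest paths in it. Edges at distance more than $\lambda$ then do not cross, so $K\le\lambda+1\le2\lambda$. Conversely, give every edge of the graph $H$ from Theorem~\ref{main:finite} length $CK$. This is an embedding of distortion at most $C^2K$. So the planar distortion of $G$ lies between $K/2$ and $C^2K$.
\end{proof}

Let us return to Conjecture~\ref{conj:Kur}. By Theorem~\ref{main:finite}, its case of finite graphs is equivalent to the following statement, which no longer asks for the construction of any planar graph.

\begin{conj}
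For every $K$ there is some $K'$ such that every finite graph with an odd $K'$-fat van Kampen cycle has a $K$-fat $K_5$ or $K_{3,3}$ minor.
\end{conj}

\end{document}
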